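\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of an intrinsic Harnack inequality]{A short proof of the intrinsic Harnack inequality for non-homogeneous parabolic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Arya's intrinsic Harnack inequality for fully nonlinear parabolic equations with a slowly growing superlinear gradient term. The proof uses no covering argument, no envelopes, no weak Harnack inequality and no iteration, and it does not assume the Krylov--Safonov theorem. The main step is to add up the area formula for sliding paraboloids over a geometric sequence of openings. One explicit barrier then completes the argument.
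\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main result}

This paper concerns positive solutions of
\begin{equation}\label{maineq}
F(D^2u,Du,x,t)-u_t=0\qquad\text{in } Q_2=(-2,2)^n\times(-4,0],
\end{equation}
where $F$ is uniformly elliptic with constants $0<\lambda\le\Lambda$ and $|F(0,p,x,t)|\le\phi(|p|)$. As in \cite{J,A}, the nonlinearity is written $\phi(s)=s\eta(s)$ and is subject to three hypotheses.
\begin{enumerate}
\item[(P1)] The function $\phi:[0,\infty)\to[0,\infty)$ is increasing and is locally Lipschitz on $(0,\infty)$. The function $\eta$ is at least $1$, nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$.
\item[(P2)] $\displaystyle \frac{s\eta'(s)}{\eta(s)}\log\eta(s)\to0$ as $s\to\infty$.
\item[(P3)] For some constant $\Lambda_0$ we have $\eta(s_1s_2)\le\Lambda_0\eta(s_1)\eta(s_2)$ whenever $s_1,s_2>0$.
\end{enumerate}
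The equation enters only through the two inequalities
\begin{align}
P^-(D^2u)-u_t&\le\phi(|Du|),\label{eq1}\\
P^+(D^2u)-u_t&\ge-\phi(|Du|),\label{eq2}
\end{align}
where $P^\pm$ are the Pucci operators recalled in Section \ref{s:n}.

\begin{rmrk}
A constant is called universal when it is determined by $n$, $\lambda$, $\Lambda$ and $\phi$.
\end{rmrk}

\subsection*{Statement of the main result}
Let $c_n=(10n)^{-1}$ and
\[
A=\Big\{(x,t):\ |x|_\infty\le\frac{c_n}{2},\ \ -1+\frac{c_n^2}{4}\le t\le-1+\frac{c_n^2}{2}\Big\}.
\]
We prove the following theorem, which is due to Arya \cite{A}.

\begin{thrm}\label{mthm}
There is a universal constant $C$ with the following property. If $u\in C(Q_2)$ is positive, is a viscosity supersolution of \eqref{eq1} and is a viscosity subsolution of \eqref{eq2}, then
\[
\sup_{(x,t)\in A}u(ax,a^2t)\le C\,u(0,0)\qquad\text{for all }\ 0<a\le a_0:=\frac{u(0,0)}{C\big(\phi(u(0,0))+u(0,0)\big)}.
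\]
\end{thrm}

\begin{rmrk}
The case $\phi(s)=s$ is the parabolic Krylov--Safonov inequality, which is therefore reproved here. The only results we quote are the area formula and Alexandrov's theorem. We do not recover the weak Harnack inequality for supersolutions, which \cite{A} obtains as an intermediate step.
\end{rmrk}

We first recall the earlier work. For homogeneous equations the Harnack inequality is due to Krylov and Safonov \cite{KS}, and to L.~Wang \cite{W1} for viscosity solutions; see also \cite{IS}. Julin \cite{J} introduced (P1)--(P3) and treated the elliptic problem. The proof of Theorem \ref{mthm} in \cite{A} begins with a measure estimate for the monotone envelope. This estimate is propagated along a stack of cubes fitted to $\eta$ and inserted in a Calder\'on--Zygmund iteration, which gives an $L^\epsilon$ bound. A second iteration turns that bound into a pointwise one. We know of no other proof of the theorem; the later paper \cite{AJ} takes it as an input.

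Covering arguments were removed from the proof of the weak Harnack inequality by Mooney \cite{M} in the elliptic case, and recently by Sen \cite{Se} for parabolic equations with at most linear growth in the gradient. These two works are the closest to ours in method. Both slide paraboloids that are tangent to an envelope of the solution, show that the resulting contact points are new, and compare the measures of tangency points, vertices and contact points. They conclude by an induction with a dichotomy near the boundary.

\medskip

Our proof needs none of these steps. It has three parts.
\begin{enumerate}
\item[(i)] Slide paraboloids of opening $4^k$ under a bounded supersolution, with vertices filling nearly the whole of a cylinder. If $\Theta$ denotes the size of the Hessian and of the time derivative, then $\Theta\le C4^k$ at contact points, and the Jacobian of the map to the vertices is at most $1+C4^{-k}\Theta$. At each fixed point the excesses $4^{-k}\Theta$ form a geometric series with bounded sum. So one of boundedly many contact sets fills more than half of the cylinder. This converts a lower bound in measure into a lower bound on a ball (Lemma \ref{measure}).
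\item[(ii)] A barrier carries a lower bound $R^{-2q}$ on a ball of radius $R$ to the origin (Lemma \ref{barrier}). It tolerates a small term $1+|Du|^{1+\gamma}$ with $\gamma=1/(2q+1)$. At the intrinsic scale $\phi$ is dominated by such a term (Lemma \ref{scaling}), and $\phi$ plays no further role.
\item[(iii)] We apply (i) and (ii) at the first time the solution reaches a fixed function that blows up on a cone (Lemma \ref{final}). Only one point and one scale are examined.
\end{enumerate}

Several ingredients are borrowed. Sliding paraboloids and the map to their vertices come from Cabr\'e \cite{Cab} and Savin \cite{Sa}. The parabolic version and its Jacobian are due to Y.~Wang \cite{W2}, after Tso \cite{T}. The idea that many openings can replace a covering is Mooney's, and both \cite{M} and \cite{Se} play a touching paraboloid against a barrier. The area formula is also integrated over the openings in the recent preprint \cite{H}, in a problem on harmonic measure. The type of barrier, and the passage from a growth lemma to a Harnack inequality by way of a weight, go back to Landis \cite{L} and to \cite{KS}. Lemma \ref{scaling} is a variant of \cite[Proposition 2.3 and Lemma 4.4]{J}. Our contribution is the direct proof of the growth lemma by the summation in (i), and the reduction of the non-homogeneous problem to (ii) and (iii).

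Section \ref{s:n} fixes the notation and reduces the problem to a power nonlinearity. Theorem \ref{mthm} is proved in Section \ref{s:m}. Two routine verifications, a smoothing lemma and the barrier computation, are carried out in the Appendix.

\section{Notations and Preliminaries}\label{s:n}

We write $Df$ and $D^2f$ for the gradient and Hessian in $x$, and $B_R(y)$ for the open Euclidean ball in $\R^n$, with $B_R=B_R(0)$. The maximum norm of $x$ is $|x|_\infty$, the operator norm of a matrix is $\|X\|$, and the Lebesgue measure of a set is $|S|$. For a symmetric matrix $X$ with eigenvalues $e_i$,
\[
P^-(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i=\min_{\lambda I\le Y\le\Lambda I}\operatorname{tr}(YX),\qquad P^+(X)=-P^-(-X).
\]

\begin{dfn}
A continuous function $w$ is a viscosity supersolution of $P^-(D^2w)-w_t\le H(|Dw|)$ if $P^-(D^2\varphi)-\varphi_t\le H(|D\varphi|)$ at every interior point where a $C^2$ function $\varphi$ touches $w$ locally from below. It is a viscosity subsolution of $P^+(D^2w)-w_t\ge-H(|Dw|)$ if $-w$ is a supersolution of the first inequality.
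\end{dfn}

We use two classical facts, for which see \cite{EG}.
\begin{itemize}
\item \emph{Area formula.} If $\Phi$ is a $C^1$ map from an open subset of $\R^{n+1}$ to $\R^{n+1}$ and $\Gamma$ is a measurable subset of its domain, then $|\Phi(\Gamma)|\le\int_\Gamma|\det D_{x,t}\Phi|$.
\item \emph{Alexandrov's theorem.} A concave function has a second order Taylor expansion at almost every point.
\end{itemize}

The following cylinder and constants are fixed throughout:
\[
G=B_{1/2}\times\Big(-\frac54,-\frac34\Big),\qquad b=8\lambda+4n\Lambda+2,\qquad q=\frac{b^2}{16\lambda},\qquad\gamma=\frac1{2q+1}\in(0,1).
\]
For $\ve>0$ we consider the inequalities
\begin{align}
P^-(D^2v)-v_t&\le\ve\,(1+|Dv|^{1+\gamma}),\label{meq1}\\
P^+(D^2v)-v_t&\ge-\ve\,(1+|Dv|^{1+\gamma}).\label{meq2}
\end{align}
The first lemma is the only place where (P1)--(P3) are needed.

\begin{lemma}\label{scaling}
For each $\ve>0$ there is $\sigma_0\in(0,1]$, depending only on $\ve$, $\gamma$ and $\phi$, such that the following holds. If $u$ satisfies \eqref{eq1} and \eqref{eq2} in $Q_2$, $m>0$ and $0<a\le\sigma_0/\eta(m)$, then $v(x,t)=u(ax,a^2t)/m$ satisfies \eqref{meq1} and \eqref{meq2} in $Q_2$.
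\end{lemma}

\begin{proof}
Here $C$ depends only on $\gamma$ and $\phi$. The function $g(\tau)=\log\eta(e^\tau)$ is nonnegative and locally Lipschitz on $[0,\infty)$, and (P2) says that $gg'\to0$ at infinity. Hence $gg'\le B$ almost everywhere for some $B>0$, and so
\[
g(\tau+h)^2\le g(\tau)^2+2Bh\qquad(\tau,h\ge0).
\]
Taking $\tau=0$ gives $g(h)\le\gamma h+C$, that is, $\eta(p)\le Cp^\gamma$ for $p\ge1$. Taking $h=g(\tau)$ gives $g(\tau+g(\tau))\le g(\tau)+B$, that is, $\eta(\phi(m))\le e^B\eta(m)$ for $m\ge1$. For $m<1$ we have $m\le\phi(m)\le\phi(1)$, so (P1) gives $\eta(\phi(m))\le\max\{\eta(m),\eta(\phi(1))\}$. Since $\eta\ge1$ and $\phi$ is increasing, we conclude that
\begin{equation}\label{etaprop}
\phi(p)\le C(1+p^{1+\gamma})\quad(p\ge0),\qquad\eta(\phi(m))\le C\eta(m)\quad(m>0).
\end{equation}

The function $v$ is defined in $Q_2$ because $a\le1$. It satisfies \eqref{eq1} and \eqref{eq2} with $\phi$ replaced by $\tilde\phi(p)=a^2m^{-1}\phi(mp/a)$. Put $\sigma=a\eta(m)\le\sigma_0$, so that $m/a=\phi(m)/\sigma$. We have $\tilde\phi(0)=0$, and for $p>0$, by (P3) and \eqref{etaprop},
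\[
\tilde\phi(p)=ap\,\eta\Big(\phi(m)\frac p\sigma\Big)\le C\sigma p\,\eta\Big(\frac p\sigma\Big)=C\sigma^2\phi\Big(\frac p\sigma\Big)\le C\sigma^{1-\gamma}(1+p^{1+\gamma}).
\]
It suffices to choose $\sigma_0$ with $C\sigma_0^{1-\gamma}\le\ve$.
\end{proof}

If $\ve\le1/2$, then \eqref{meq1} implies
\begin{equation}\label{quad}
P^-(D^2v)-v_t\le1+|Dv|^2.
\end{equation}
The next lemma allows us to work with smooth functions. It follows from inf-convolution and mollification, and is proved in the Appendix.

\begin{lemma}\label{smooth}
Let $w\in C(Q_2)$ be a viscosity supersolution of \eqref{quad} with $0\le w\le1$. Then there is a function $f$, smooth near $\overline G$, such that $0\le f\le1$ and $|f-w|\le1/8$ on $\overline G$, and
\[
\int_GE^{n+1}\le1,\qquad\text{where }\ E=\big(P^-(D^2f)-f_t-1-|Df|^2\big)^+.
\]
\end{lemma}

\section{Proof of Main Theorem}\label{s:m}

Until the proof of Theorem \ref{mthm} itself, all constants depend only on $n$, $\lambda$, $\Lambda$ unless we say otherwise. We begin with the barrier lemma, whose proof is in the Appendix. It is important that its constants do not depend on the radius $R$.

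\begin{lemma}\label{barrier}
Let $c_0=(2/3)^{q+2}$. For every $L>0$ there is $\ve(L)>0$, depending only on $L,n,\lambda,\Lambda$, with the following property. Let $w\in C(Q_2)$ be a nonnegative viscosity supersolution of \eqref{meq1} with $\ve\le\ve(L)$. If
\[
w\ge LR^{-2q}\quad\text{on }B_R(y)\times\{t_1\}
\]
for some $(y,t_1)\in\overline G$ and some $0<R\le1/2$, then $w(0,0)\ge c_0L$.
\end{lemma}

The next lemma is the main step.

\begin{lemma}\label{measure}
There is $\rho\in(0,1/2)$ with the following property. Let $w\in C(Q_2)$ be a viscosity supersolution of \eqref{quad} such that $0\le w\le1$ and $|\{w\ge1/2\}\cap G|\ge|G|/2$. Then
\[
w\ge\frac18\quad\text{on }B_\rho(y)\times\{t_1\}\qquad\text{for some }(y,t_1)\in G.
\]
\end{lemma}

\begin{proof}
Take $f$ and $E$ from Lemma \ref{smooth}, and put $\Theta=\|D^2f\|+|f_t|$.

\smallskip
\emph{Step 1: contact sets.} For an integer $k\ge2$ let $\alpha=4^k$ and
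\[
V_k=B_{\frac12-2^{-k}}\times\Big(-\frac54,-\frac34-4^{-k}\Big),\qquad\text{so that}\quad|G|-|V_k|\le C2^{-k}.
\]
To each vertex $(y,s)\in V_k$ we attach the paraboloid
\[
\varphi(x,t)=\alpha\,(t-s-|x-y|^2).
\]
A contact point for this vertex is a point $(x,t)\in\overline G$ at which $\varphi=f$, and such that $\varphi\le f$ in $\overline G$ at all times up to and including $t$. Let $\Gamma_k$ be the set of contact points of all vertices in $V_k$. It is $\sigma$-compact, because $V_k$ is.

We have $\varphi<0\le f$ at time $-5/4$, and $\varphi=1\ge f$ at $(y,s+1/\alpha)\in G$. So there is a first time at which $\varphi$ meets $f$, and every vertex has a contact point. At any contact point, the inequalities $\varphi(x,t)\ge0$ and $\varphi(y,t)\le1$ give
\[
|x-y|^2\le t-s\le1/\alpha.
\]
Hence $\Gamma_k$ lies in the open set $G$, and at a contact point
\begin{equation}\label{contact}
Df=-2\alpha(x-y),\qquad|Df|^2\le4\alpha,\qquad D^2f\ge-2\alpha I,\qquad f_t\le\alpha.
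\end{equation}
In particular $P^-(D^2f)-f_t\le5\alpha+E$ there. By \eqref{contact}, the negative eigenvalues of $D^2f$ and the positive part of $f_t$ are at most $2\alpha$ in size. The last inequality therefore bounds the positive eigenvalues and the negative part of $f_t$, and we obtain
\begin{equation}\label{theta}
\Theta\le C_1(\alpha+E)\qquad\text{on }\Gamma_k.
\end{equation}

\smallskip
\emph{Step 2: the area formula.} Define a smooth map $\Phi=(Y,S)$ on $G$ by
\[
Y=x+\frac{Df}{2\alpha},\qquad S=t-\frac f\alpha-|x-Y|^2.
\]
It sends each contact point to its vertex, so $\Phi(\Gamma_k)=V_k$. Since $Df/\alpha=-2(x-Y)$, we have $dS=(1-f_t/\alpha)\,dt+2(x-Y)\cdot dY$. The last term does not affect the determinant, so
\[
|\det D_{x,t}\Phi|=\Big|\Big(1-\frac{f_t}\alpha\Big)\det\Big(I+\frac{D^2f}{2\alpha}\Big)\Big|\le\Big(1+\frac\Theta\alpha\Big)^{n+1}.
\]
Consider a point of $\Gamma_k$ and use \eqref{theta}. If $E\le\alpha$, then $\Theta\le2C_1\alpha$ and the right side is at most $1+C\Theta/\alpha$. If $E>\alpha$, the right side is at most $C(E/\alpha)^{n+1}$. The area formula and $\int_GE^{n+1}\le1$ now give
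\begin{equation}\label{area}
|V_k|\le|\Gamma_k|+C\int_G4^{-k}\,\Theta\,\mathbf 1_{\{\Theta\le2C_14^k\}}+C4^{-k}.
\end{equation}

\smallskip
\emph{Step 3: summation over the openings.} The function $\Theta$ does not depend on $k$. At each point of $G$, the nonzero terms of
\[
\sum_{k\ge2}4^{-k}\,\Theta\,\mathbf 1_{\{\Theta\le2C_14^k\}}
\]
form a geometric series with ratio $1/4$ and first term at most $2C_1$. The sum is thus at most $3C_1$. Adding the inequalities \eqref{area} and using $|G|-|V_k|\le C2^{-k}$, we find
\[
\sum_{k\ge2}|G\setminus\Gamma_k|\le C_2.
\]
Fix an integer $N$ with $(N-1)|G|/2>C_2$, and let $\rho=2^{-N-2}$. Then $|\Gamma_k|>|G|/2$ for some $k\in\{2,\dots,N\}$. By hypothesis, this $\Gamma_k$ contains a point $(x_1,t_1)$ at which $w\ge1/2$. If $(y,s)$ is its vertex, then $\alpha(t_1-s)\ge f(x_1,t_1)\ge3/8$. Moreover $B_\rho(y)\times\{t_1\}\subset G$, and on this ball
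\[
w\ge f-\frac18\ge\varphi-\frac18\ge\frac38-4^k\rho^2-\frac18\ge\frac18.\qedhere
\]
\end{proof}

We now combine the two lemmas. Let
\[
d(x,t)=t+\frac54-|x|,\qquad T=\Big\{(x,t):d(x,t)\ge0,\ t\le-\frac34\Big\}.
\]
The cone $T$ is a compact subset of $\overline G$, and $d\le1/2$ on it.

\begin{lemma}\label{final}
There are $\ve_0>0$ and $K\ge1$ with the following property. If $v\in C(Q_2)$ is nonnegative, satisfies \eqref{meq1} and \eqref{meq2} with $\ve=\ve_0$, and $v(0,0)\le1$, then $d^{2q}v<K$ on $T$.
\end{lemma}

\begin{proof}
With $\rho$ from Lemma \ref{measure}, put $\kappa=\rho^{2q}/8$. Choose $0<\theta\le1/(12n)$ so small that $(1-6n\theta)^{2q}>1-c_0\kappa$. Then set
\[
K=\frac{2}{c_0\kappa\,\theta^{2q}},\qquad\ve_0=\frac1K\min\Big\{\frac12,\ \ve(\kappa),\ \ve(2/c_0)\Big\}.
\]

Suppose that the compact set $T\cap\{d^{2q}v\ge K\}$ is not empty. Let $(x_0,t_0)$ be a point of it with the least time coordinate, and let $d_0=d(x_0,t_0)>0$. By continuity, $d^{2q}v\le K$ on $T\cap\{t\le t_0\}$, with equality at $(x_0,t_0)$. Let $r=\theta d_0$. For $(x,t)\in Q_2$,
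\[
d(x_0+rx,t_0+r^2t)\ge d_0-2\sqrt n\,r-4r^2\ge(1-6n\theta)d_0>0,
\]
so these points lie in $T\cap\{t\le t_0\}$. Therefore the function
\[
w(x,t)=\frac{v(x_0+rx,t_0+r^2t)}{M},\qquad M=\frac{K}{\big((1-6n\theta)d_0\big)^{2q}},
\]
satisfies $0\le w\le1$ in $Q_2$, and
\begin{equation}\label{top}
w(0,0)=(1-6n\theta)^{2q}>1-c_0\kappa.
\end{equation}
After this rescaling, the right side of \eqref{meq1} becomes
\[
\ve_0\Big(\frac{r^2}M+r^{1-\gamma}M^\gamma|Dw|^{1+\gamma}\Big),
\]
and likewise for \eqref{meq2}. Here $r^2/M\le1$. Since $1-\gamma=2q\gamma$ and $\theta\le1-6n\theta$, we also have $r^{1-\gamma}M^\gamma=(r^{2q}M)^\gamma\le K$. Thus both $w$ and $1-w$ are supersolutions of \eqref{meq1} with $\ve=K\ve_0$, and hence of \eqref{quad}.

One of these two functions is at least $1/2$ on at least half of $G$. By Lemma \ref{measure}, that function is at least $1/8=\kappa\rho^{-2q}$ on a ball $B_\rho(y)\times\{t_1\}$ with $(y,t_1)\in G$.

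If the function is $1-w$, then Lemma \ref{barrier} with $L=\kappa$ gives $1-w(0,0)\ge c_0\kappa$. This contradicts \eqref{top}.

If the function is $w$, then
\[
v\ge\frac M8\ge\frac{K}{8d_0^{2q}}=\frac2{c_0}(\rho r)^{-2q}\qquad\text{on }B_{\rho r}(x_0+ry)\times\{t_0+r^2t_1\}.
\]
The center of this ball lies in $T\subset\overline G$. Lemma \ref{barrier}, applied to $v$ with $L=2/c_0$ and $R=\rho r$, gives $v(0,0)\ge2$. This contradicts $v(0,0)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Take $\ve_0$ and $K$ from Lemma \ref{final}, and $\sigma_0$ from Lemma \ref{scaling} with $\ve=\ve_0$. Let
\[
C=\max\{5^{2q}K,\ 1/\sigma_0\},\qquad m=u(0,0).
\]
If $0<a\le a_0$, then $a\le\sigma_0/\eta(m)$. So $v(x,t)=u(ax,a^2t)/m$ satisfies the hypotheses of Lemma \ref{final}. On $A$ we have $|x|\le1/20$ and $-1\le t\le-3/4$. Hence $A\subset T$ and $d\ge1/5$ on $A$, and therefore $v\le5^{2q}K\le C$ on $A$.
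\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{smooth}]
Write $z=(x,t)$, and fix an open set $U\supset\overline G$ that is compactly contained in the interior of $Q_2$. Let
\[
w_\delta(z)=\inf_{z'\in Q_2}\Big\{w(z')+\frac{|z-z'|^2}{\delta}\Big\}.
\]
Then $0\le w_\delta\le1$, and $w_\delta-|z|^2/\delta$ is concave. In particular $w_\delta$ is Lipschitz in $U$. For $z\in U$ and small $\delta$, the infimum is attained at an interior point $z'$ with $|z-z'|\le\sqrt\delta$. Hence $w_\delta\to w$ uniformly in $U$. If $\varphi$ touches $w_\delta$ from below at $z$, then $\varphi(\cdot+z-z')-|z-z'|^2/\delta$ touches $w$ from below at $z'$. So $w_\delta$ is a supersolution of \eqref{quad} in $U$. Fix such a $\delta$ with $|w_\delta-w|\le1/16$ in $U$.

Let $f_j$ be the standard mollification of $w_\delta$ at scale $1/j$, and let $E_j$ be the corresponding error term. By Alexandrov's theorem, at almost every $z\in U$ there is a quadratic polynomial $\Pi$ with $w_\delta-\Pi=o(|\cdot-z|^2)$. Testing with $\Pi-\mu|\cdot-z|^2$ and letting $\mu\downarrow0$ shows that $\Pi$ satisfies \eqref{quad} at $z$. Differentiating the mollifier shows that the first and second derivatives of $f_j$ at $z$ converge to those of $\Pi$. Thus $E_j\to0$ almost everywhere in $G$.

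The $E_j$ are uniformly bounded in $G$, because $D^2f_j\le(2/\delta)I$ and $\partial_tf_j$ is uniformly bounded. By dominated convergence, $\int_GE_j^{n+1}\to0$. Since $0\le f_j\le1$ and $f_j\to w_\delta$ uniformly on $\overline G$, we may take $f=f_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Put
\[
\tau=t-t_1+R^2,\qquad h=1-\frac{|x-y|^2}{\tau},\qquad\psi=L\tau^{-q}h^2,
\]
and let $\Omega=\{t_1\le t\le0,\ h\ge0\}$. On $\Omega$ we have $R^2\le\tau\le3/2$ and $|x|\le1/2+\sqrt{3/2}<2$, so $\Omega$ is a compact subset of $Q_2$. Differentiating,
\begin{gather*}
D\psi=-4L\tau^{-q-1}h\,(x-y),\qquad\psi_t=L\tau^{-q-1}\big(2h(1-h)-qh^2\big),\\
D^2\psi=L\tau^{-q-1}\Big(8\,\frac{(x-y)\otimes(x-y)}{\tau}-4hI\Big).
\end{gather*}
Since $0\le h\le1$ in $\Omega$ and $b^2/(4q)=4\lambda$, it follows that
\begin{align*}
P^-(D^2\psi)-\psi_t&\ge L\tau^{-q-1}\big(8\lambda(1-h)-4n\Lambda h-2h+qh^2\big)\\
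&=L\tau^{-q-1}(qh^2-bh+8\lambda)\ \ge\ 4\lambda L\tau^{-q-1}.
\end{align*}
On the other hand, $|D\psi|\le4L\tau^{-q-1/2}$ and $(q+\frac12)(1+\gamma)=q+1$, so
\[
1+|D\psi|^{1+\gamma}\le\big(2^{q+1}+(4L)^{1+\gamma}\big)\tau^{-q-1}.
\]
With $\ve(L)=4\lambda L/\big(2^{q+1}+(4L)^{1+\gamma}\big)$ and $\ve\le\ve(L)$, we obtain
\begin{equation}\label{sub}
P^-(D^2\psi)-\psi_t\ge\ve\,(1+|D\psi|^{1+\gamma})\qquad\text{in }\Omega.
\end{equation}

We claim that $\psi\le w$ in $\Omega$. This holds where $h=0$ because $w\ge0$, and where $t=t_1$ because $\psi\le LR^{-2q}$ there. If it failed elsewhere, then for small $\mu>0$ the function $\psi+\mu/t-w$ would attain a positive maximum over $\Omega\cap\{t<0\}$, necessarily at an interior point. Using $\psi+\mu/t$ as a test function there gives
\[
P^-(D^2\psi)-\psi_t+\frac{\mu}{t^2}\le\ve\,(1+|D\psi|^{1+\gamma}),
\]
which contradicts \eqref{sub}. This proves the claim.

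At the origin we have $3/4\le\tau\le3/2$ and $|y|^2\le1/4$, so $h\ge2/3$. Hence $(0,0)\in\Omega$ and $w(0,0)\ge\psi(0,0)\ge(2/3)^{q+2}L$.
\end{proof}

\end{document}
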